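\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Classification under fading absorption]{Classification of positive solutions of elliptic equations with fading absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of $-\Delta u+h(x)u^q=0$, $q>1$, in a bounded $C^2$ domain when $h$ is comparable to $e^{-\omega(d)/d}$. Here $d$ is the distance to the boundary and $\omega(s)/s$ grows regularly as $s\to0$. Every solution is determined by its boundary trace, which consists of a closed singular set and a Radon measure on its complement. If $\omega$ satisfies the Dini condition, all such pairs occur. Otherwise the singular set must be a union of boundary components. In particular there is at most one solution with a strong isolated singularity at a given point. We prove the last statement also for the equation of Marcus and Shishkov, in which $h$ fades along a ray normal to the boundary.
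\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the non-negative solutions of
\begin{equation}\label{eq}
-\Delta u+h(x)u^q=0,\qquad q>1,
\end{equation}
when the coefficient $h$ vanishes to infinite order. Except in Theorem \ref{T3}, the equation is posed in a bounded $C^2$ domain $\Om\subset\R^N$, $N\ge2$. We write $d(x)=\dist(x,\bd)$ and assume that $h\in C(\Om)$ satisfies
\begin{equation}\label{hbar}
c_0^{-1}\bar h(d(x))\le h(x)\le c_0\bar h(d(x)),\qquad \bar h(s)=e^{-\mu(s)},\quad \mu(s)=\frac{\omega(s)}{s}.
\end{equation}
The function $\mu\in C^1(0,\infty)$ is positive and, for some constants $0<\gamma\le1$ and $\Gamma\ge\gamma$,
\begin{equation}\label{reg}
\gamma\le-\frac{s\mu'(s)}{\mu(s)}\le\Gamma .
\end{equation}
Only small values of $s$ matter. Examples are $\bar h(s)=\exp(-s^{-\alpha})$ and $\bar h(s)=\exp(-s^{-1}|\ln s|^{-\alpha})$ near $s=0$, with any $\alpha>0$.

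When the absorption is this weak, a strong singularity placed at one boundary point may spread. The dividing line is known to be the Dini condition
\begin{equation}\label{dini}
\int_0^1\frac{\omega(s)}{s}\,ds<\infty .
\end{equation}
This criterion decides whether certain particular solutions exist. It does not say what the other solutions are, or which boundary data determine them. To our knowledge it was not even known whether two different solutions can have a strong isolated singularity at the same point. Our purpose is to describe all the solutions.

Let $\nn$ be the inner unit normal on $\bd$ and put $u^s(\zeta)=u(\zeta+s\nn(\zeta))$. Let $S\subset\bd$ be closed and let $\nu$ be a non-negative Radon measure on $\bd\setminus S$. Following \cite{MV1}, we say that $u$ has \emph{boundary trace} $(S,\nu)$ if, as $s\to0$,
\[
u^s\,d\mathcal H^{N-1}\to\nu\ \text{ vaguely on }\bd\setminus S,\qquad \int_Ou^s\,d\mathcal H^{N-1}\to\infty
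\]
for every relatively open $O\subset\bd$ that meets $S$. We call $S$ the \emph{singular set}. A solution is \emph{moderate} if it has a harmonic majorant. For each finite measure $\lambda\ge0$ on $\bd$ there is exactly one moderate solution $u_\lambda$ with boundary data $\lambda$. We put $u_{\xi,\infty}=\lim_{k\to\infty}u_{k\delta_\xi}$.

\begin{theorem}\label{T1}
Assume \eqref{hbar} and \eqref{reg}. Every non-negative solution of \eqref{eq} in $\Om$ has a boundary trace. If \eqref{dini} holds, every pair $(S,\nu)$ is the trace of a solution. If \eqref{dini} fails, $(S,\nu)$ is the trace of a solution if and only if $S$ is a union of connected components of $\bd$ (possibly empty).
\end{theorem}

The main result is the following.

\begin{theorem}\label{T2}
Assume \eqref{hbar} and \eqref{reg}. A non-negative solution of \eqref{eq} in $\Om$ is uniquely determined by its boundary trace, and it is an increasing limit of moderate solutions. If $u_1,u_2$ have traces $(S_1,\nu_1)$, $(S_2,\nu_2)$, then $u_1\le u_2$ if and only if $S_1\subset S_2$ and $\nu_1\le\nu_2$ on $\bd\setminus S_2$.
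\end{theorem}

\begin{corollary}\label{C1}
Assume \eqref{hbar} and \eqref{reg}.
\begin{enumerate}
\item[(i)] The trace is a bijection from the non-negative solutions onto the set of all pairs $(S,\nu)$ if and only if \eqref{dini} holds. In that case the solutions vanishing on $\bd\setminus\{\xi\}$ are $u_{k\delta_\xi}$, $0\le k<\infty$, and $u_{\xi,\infty}$.
\item[(ii)] There is exactly one large solution, that is, one solution tending to $\infty$ on all of $\bd$. If \eqref{dini} fails and $\bd$ is connected, every other non-negative solution is moderate.
\end{enumerate}
\end{corollary}

Marcus and Shishkov \cite{MS} considered the half-space $\R^N_+=\{(x',x_N):x_N>0\}$, with $h$ fading along the ray $x'=0$. Let $u_{0,k}$ be the solution with boundary data $k\delta_0$. They proved that \eqref{dini} is the criterion for $u_{0,\infty}=\lim u_{0,k}$ to be finite on the ray. We show that their solutions are the only ones with an isolated singularity at the origin.

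\begin{theorem}\label{T3}
Let $h\in C(\R^N_+)$ satisfy $c_0^{-1}\bar h(|x'|)\le h(x)\le c_0\bar h(|x'|)$, and assume \eqref{reg}. Let $w\in C(\overline{\R^N_+}\setminus\{0\})$ be a non-negative solution of \eqref{eq} in $\R^N_+$ that vanishes on $\partial\R^N_+\setminus\{0\}$ and at infinity. Then $w=u_{0,k}$ for some $k\in[0,\infty]$.
\end{theorem}

For $h\equiv1$ and $q<(N+1)/(N-1)$, isolated boundary singularities were classified by Gmira and V\'eron \cite{GV}. The correspondence between solutions and traces is due to Le Gall \cite{LG} when $N=q=2$ and to Marcus and V\'eron \cite{MV1} in the whole subcritical range. For larger $q$ a finer trace is needed, and the classification was completed by Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{M}; see also \cite{AM}. This theory rests on the estimate $hu^{q-1}\le Cd^{-2}$, which yields Harnack inequalities at the scale $d$. In our setting $hu^{q-1}$ reaches $\mu(d)^2d^{-2}$, and those inequalities fail.

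For fading absorption, Marcus and V\'eron \cite{MV2} discovered that a strong point singularity spreads over the boundary when $h=e^{-1/d}$. Shishkov and V\'eron \cite{SV} showed that it stays isolated under \eqref{dini}. The necessity of \eqref{dini} was proved in \cite{MS} for the ray, and by Shishkov \cite{Sh} for a flat boundary and $q<(N+1)/(N-1)$. Theorem \ref{T1} extends these results to arbitrary singular sets, curved boundaries and all $q>1$. The uniqueness of the large solution is the easiest case of Theorem \ref{T2}, since two-sided boundary estimates suffice for it; compare \cite{CR,LMV,Sh}. In \cite{Sh} it is conjectured that \eqref{dini} is necessary for this uniqueness. For the weights \eqref{hbar} it is not.

The difficulty in Theorem \ref{T2} is as follows. Along the boundary near $S$, our a priori estimates determine $\ln u$ only up to a constant factor, while uniqueness requires $\ln u$ up to an additive constant. We close this gap in two steps. First, every solution vanishing off $S$ is dominated by the minimal solutions belonging to a \emph{fixed number} of displaced copies of $S$, however small the displacement. Second, a small displacement of $S$ changes the minimal solution by at most a bounded factor. On a curved boundary the displacements are not symmetries of the equation. We control the error by an integral inequality whose exponent is inversely proportional to the displacement.

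Several ingredients are borrowed. The passage from comparability to equality is the convexity argument of \cite{MV1}. The upper estimate is Domar's argument \cite{Do}, and the lower estimate adapts the dyadic iteration of \cite[Section 3]{MS}. Translations were used to prove uniqueness of large solutions in \cite{LMV} and the works cited there. Multiplying $\ln u$ by a constant close to one is a familiar device for convex Hamilton--Jacobi equations.

The upper bound in \eqref{reg} holds with $\Gamma=1$ if $\omega$ is nondecreasing, as in \cite{MS}. The lower bound is a differential, and therefore stronger, form of the condition $\limsup\mu(a^{-j+1})/\mu(a^{-j})<1$ used there. We do not know whether Theorem \ref{T2} holds for every nondecreasing $\bar h$ that vanishes to infinite order.

\section{Proof of Theorem \ref{T1}}

Unless stated otherwise, the constants $c,C$ and the meaning of ``small'' depend only on $N,q,\Om,\mu,c_0$. Solutions, subsolutions and supersolutions are non-negative and continuous, and the equation is understood in the sense of distributions. Sums of supersolutions are supersolutions, and so are their multiples by constants $C\ge1$. If $u\ge v$ are solutions, then $u-v$ is a subsolution. By Kato's inequality, $(w-v)_+$ is subharmonic whenever $w$ is a subsolution and $v$ is a supersolution. We refer to the resulting comparison as the maximum principle.

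\medskip
\noindent\emph{Notation.} Put
\[
\sigma(s)=\frac{s}{\mu(s)},\qquad M(s)=\big(\sigma(s)^2\bar h(s)\big)^{-\frac1{q-1}},\qquad \rho(s)=\int_0^s\mu(t)\,dt .
\]
Thus \eqref{dini} means that $\rho$ is finite. By \eqref{reg}, for $t\ge1$,
\begin{equation}\label{scal}
t^\gamma\mu(s)\le\mu(s/t)\le t^\Gamma\mu(s),\qquad \rho(s/t)\ge\rho(s)/t,\qquad \rho(s)\ge s\mu(s).
\end{equation}
In particular $cs^{-\gamma}\le\mu(s)\le Cs^{-\Gamma}$ for $s\le\operatorname{diam}\Om$. So $e^{a\mu(s)}$ dominates every power of $1/s$ as $s\to0$, for each $a>0$.

Let $\Om_s=\{d>s\}$ and let $\pi(x)$ be the boundary point nearest to $x$. Let $\ell$ be the geodesic distance on $\bd$, which is infinite between different components. The Poisson kernel $P$ and the Green operator $G$ of $-\Delta$ in $\Om$ satisfy
\begin{equation}\label{PG}
P(x,\zeta)\asymp d(x)|x-\zeta|^{-N},\qquad G1\asymp d .
\end{equation}
The corresponding estimates hold in $\Om_s$, uniformly for small $s$. For these facts and the linear boundary trace theory see \cite{MV3}; for the Harnack inequalities see \cite{GT}.

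\subsection{Part 1.}
We construct the trace and the minimal solution associated with a pair $(S,\nu)$.

\begin{lemma}\label{KO}
Every subsolution $w$ satisfies
\begin{equation}\label{ko}
w\le CM(d)\le e^{C_*\mu(d)}\quad\text{in }\Om .
\end{equation}
If $u$ is a solution and $s=d(x)$ is small, then $u\asymp u(x)$ in $B(x,\sigma(s))$.
\end{lemma}

\begin{proof}
For small $s$ we have $\sigma(s)\le s/8$. By \eqref{reg}, the oscillation of $\mu(d)$ in $B(x,4\sigma(s))$ is at most $C$, so $h\asymp\bar h(s)$ in this ball. The Keller--Osserman estimate \cite{Ke,Os} gives $w\le CM(s)$ in $B(x,2\sigma(s))$. Away from the boundary \eqref{ko} follows by subharmonicity. For a solution we obtain $hu^{q-1}\le C\sigma(s)^{-2}$ in $B(x,2\sigma(s))$, and Harnack's inequality applies.
\end{proof}

If $\lambda$ is a finite measure on $\bd$, then $P\lambda\le C\|\lambda\|d^{1-N}$, so $h(P\lambda)^q\le C\|\lambda\|^q$. The solutions in $\Om_s$ with boundary values $P\lambda$ therefore decrease to a solution $u_\lambda$ with
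\begin{equation}\label{mod}
0\le P\lambda-u_\lambda\le C\|\lambda\|^q\,d .
\end{equation}
By the maximum principle, $u_\lambda$ is the only solution that differs from $P\lambda$ by $O(d)$. It is increasing and subadditive in $\lambda$, and it is continuous under weak convergence of $\lambda$. By \eqref{ko}, $u_{\xi,\infty}$ is a solution in $\Om$.

\begin{lemma}\label{dich}
Let $u$ be a solution and $\xi\in\bd$. Exactly one of the following holds.
\begin{enumerate}
\item[(R)] There are a neighborhood $O$ of $\xi$ in $\bd$ and a finite measure $\nu_O$ on $O$ such that $u-P\nu_O$ tends to zero at every point of $O$.
\item[(S)] $u\ge u_{\xi,\infty}$ in $\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u\,\sigma(d)^{N-1}$ is bounded in $\Om\cap B$ for some ball $B$ centered at $\xi$. Then $hu^q$ is bounded there. The function $u+G[1_Bhu^q]$ is non-negative and harmonic in $\Om\cap B$, and it differs from $u$ by $O(d)$. Its Poisson representation in a $C^2$ subdomain gives (R).

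Otherwise there are points $x_n\to\xi$ with $u(x_n)\sigma_n^{N-1}\to\infty$, where $s_n=d(x_n)$ and $\sigma_n=\sigma(s_n)$. Fix $k>0$. Choose a continuous function $f_n\ge0$ on $\partial\Om_{s_n}$, supported in $B(x_n,\sigma_n)$, with integral $k$ and $f_n\le Ck\sigma_n^{1-N}$. By Lemma \ref{KO}, $f_n\le u$ for large $n$. The harmonic extension $p_n$ of $f_n$ to $\Om_{s_n}$ satisfies
\[
p_n\le Ck\min\{\sigma_n^{1-N},(d-s_n)^{1-N}\}\le Ck\,d^{-(1+\Gamma)(N-1)} .
\]
Hence $hp_n^q\le C_k$, with $C_k$ independent of $n$. It follows that $(p_n-C_kG1)_+$ is a subsolution in $\Om_{s_n}$, and it lies below $u$. By \eqref{PG}, a subsequence of $p_n$ converges to $k'P(\cdot,\xi)$ with $k'\ge ck$. Thus $u\ge k'P(\cdot,\xi)-C_kG1$, and the maximum principle gives $u\ge u_{k'\delta_\xi}$. Since $k$ is arbitrary, (S) holds.

In case (R), $u^s\,d\mathcal H^{N-1}\to\nu_O$ vaguely on $O$. In case (S), \eqref{mod} shows that the integral of $u^s$ over any neighborhood of $\xi$ tends to infinity. So the two cases exclude each other.
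\end{proof}

Consequently every solution has a boundary trace, and its singular set consists of the points at which (S) holds.

Given a pair $(S,\nu)$, let $\mathcal M(S,\nu)$ be the set of measures $\lambda'+\lambda''$, where $\lambda'\le\nu$ has compact support in $\bd\setminus S$ and $\lambda''$ is a finite combination of Dirac masses at points of $S$. Choose a sequence $\xi_j$ dense in $S$ and put
\[
\lambda_n=\nu\big|_{\{\dist(\cdot,S)\ge1/n\}}+n\sum_{j\le n}\delta_{\xi_j},\qquad u_{S,\nu}=\lim_{n\to\infty}u_{\lambda_n},\qquad u_S=u_{S,0}.
\]
If $S=\emptyset$, take $\lambda_n=\nu$. The limit is increasing and is a solution by \eqref{ko}. Its singular set is closed and contains each $\xi_j$, so it contains $S$. Hence $u_{S,\nu}\ge u_{\xi,\infty}$ for all $\xi\in S$.

\begin{lemma}\label{min}
Let $w$ be a supersolution with the following properties.
\begin{enumerate}
\item[(a)] Each $\xi\in\bd\setminus S$ has a neighborhood $O\Subset\bd\setminus S$ such that\\ $\liminf_{x\to\xi}(w-P[\nu|_O])\ge0$.
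\item[(b)] For each $\xi\in S$, $w$ dominates a positive multiple of $u_{\xi,\infty}$.
\end{enumerate}
Then $w\ge u_\lambda$ for all $\lambda\in\mathcal M(S,\nu)$, and therefore $w\ge u_{S,\nu}$.
\end{lemma}

\begin{proof}
By (b) and \eqref{mod}, $\liminf_{x\to\xi}(w-kP(\cdot,\xi))\ge0$ for all $\xi\in S$ and $k>0$. Together with (a), this shows that $(P\lambda-w)_+$ tends to zero at every boundary point. The same is then true of the subharmonic function $(u_\lambda-w)_+$.
\end{proof}

In particular, every solution with trace $(S,\nu)$ dominates $u_{S,\nu}$. We also obtain $u_S\le u_{S,\nu}$ and $u_{S\cup S'}\le u_S+u_{S'}$.

\subsection{Part 2.}
Next we estimate a strong singularity from below.

\begin{lemma}\label{start}
There is $a>0$ such that, for all $\xi\in\bd$ and small $r$,
\[
u_{\xi,\infty}\ge e^{a\mu(r)}d\quad\text{in }\Om\cap B(\xi,r).
\]
\end{lemma}

\begin{proof}
Let $L>1$, $k=e^{\mu(Lr)/(2q)}$ and $f=kP(\cdot,\xi)-u_{k\delta_\xi}$. By \eqref{mod}, $f$ vanishes on $\bd$. In $\Om\cap B(\xi,Lr)$,
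\[
-\Delta f\le k^qhP(\cdot,\xi)^q\le Ce^{-\mu(d)/2}d^{-(N-1)q}\le C .
\]
On $\Om\cap\partial B(\xi,Lr)$ we have $f\le Ck(Lr)^{-N}d$. Comparison with a multiple of $G1$ gives $f\le C(k(Lr)^{-N}+1)d$ in $\Om\cap B(\xi,Lr)$. On the other hand $kP(\cdot,\xi)\ge ckr^{-N}d$ in $\Om\cap B(\xi,r)$. Fix $L$ large. For small $r$ we get $u_{k\delta_\xi}\ge kd$ in $\Om\cap B(\xi,r)$, and we may take $a=L^{-\Gamma}/(2q)$.
\end{proof}

\begin{proposition}\label{low}
There are $a_1,c_1>0$ with the following property. Let $\xi\in\bd$, let $s$ be small, and suppose that $d(x)\le s$ and $\ell(\pi(x),\xi)<c_1\rho(s)$. Then
\begin{align}
u_{\xi,\infty}(x)&\ge e^{a_1\mu(s)}d(x),\label{low1}\\
u_{\xi,\infty}(x)&\ge cM(s)\quad\text{if }d(x)=s.\label{low2}
\end{align}
The case $\rho\equiv\infty$ is allowed.
\end{proposition}

\begin{proof}
Write $u=u_{\xi,\infty}$. For $\zeta\in\bd$ let $m_s(\zeta)$ be the infimum of $u$ over $B(\zeta+s\nn(\zeta),s/4)$, and put
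\[
\mathcal A_s=\{\zeta\in\bd:\ m_s(\zeta)\ge e^{a_1\mu(s)}\}.
\]
By Lemma \ref{start} and \eqref{scal} we can fix $a_1>0$ so small that, for all small $s$, we have $\xi\in\mathcal A_s$ and $he^{(q-1)a_1\mu(s)}\le1$ in $\{d<4s\}$. Then $v=\min(u,e^{a_1\mu(s)})$ satisfies $-\Delta v+v\ge0$ in $\{d<4s\}$. The weak Harnack inequality gives a constant $\kappa\in(0,1)$ such that
\[
m_{s'}(\zeta')\ge\kappa\min\{m_s(\zeta),e^{a_1\mu(s)}\}\quad\text{if }\ell(\zeta,\zeta')\le s,\ s'\in\{s,2s\}.
\]
Suppose that $\zeta\in\mathcal A_s$ and $\ell(\zeta,\zeta')\le c_2s\mu(s)$. Applying this inequality at most $c_2\mu(s)+2$ times, we get
\[
m_{2s}(\zeta')\ge\kappa^{c_2\mu(s)+2}e^{a_1\mu(s)} .
\]
Since $\mu(2s)\le2^{-\gamma}\mu(s)$, it follows that $\zeta'\in\mathcal A_{2s}$ if $c_2$ is fixed small enough and $s$ is small. Start from $\xi\in\mathcal A_{2^{-J}s}$, iterate $J$ times and let $J\to\infty$. As $\sum_{j\ge1}2^{-j}s\,\mu(2^{-j}s)\ge\rho(s)$, we obtain
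\begin{equation}\label{As}
\{\zeta:\ \ell(\zeta,\xi)<c_2\rho(s)\}\subset\mathcal A_s .
\end{equation}
For $\zeta\in\mathcal A_s$, compare $v$ with Hopf's barrier in the tangent ball $B(\zeta+s\nn(\zeta),s)$. This gives $v\ge ce^{a_1\mu(s)}d/s$ on the normal segment from $\zeta$ to the center. Hence \eqref{low1} holds for any $c_1\le c_2$.

To prove \eqref{low2}, let $d(x_0)=s$ and $\ell(\pi(x_0),\xi)<c_1\rho(s)$. Put $\sigma=\sigma(s)$, $b=\gamma/(q-1)$ and, with $L>1$ and $\kappa_1\in(0,1)$ to be chosen,
\begin{gather*}
\Theta(x)=s-d(x)-\frac{|x-x_0|^2}{8s},\qquad D=\{d>s/L,\ \Theta>-\sigma\},\\
z=\kappa_1M(s)\big(e^{b\Theta/\sigma}-e^{-b}\big).
\end{gather*}
In $D$ we have $|x-x_0|\le3s$, $d<s+\sigma$, $|\nabla\Theta|\ge1/4$ and $|\Delta\Theta|\le C/s$. Since $\sigma/s\to0$, it follows that $\Delta z\ge b^2z/(32\sigma^2)$ in $D$ for small $s$.

By \eqref{reg}, $\mu(t)-\mu(s)\ge\gamma(s-t)/\sigma$ for $t\le s$, and $\mu(s)-\mu(t)\le\Gamma$ for $s\le t\le s+\sigma$. Therefore, in $D$,
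\begin{equation}\label{hz}
hz^{q-1}\le c_0\kappa_1^{q-1}\sigma^{-2}\exp\Big(\mu(s)-\mu(d)+\gamma\frac{s-d}{\sigma}\Big)\le C\kappa_1^{q-1}\sigma^{-2}.
\end{equation}
Thus $z$ is a subsolution in $D$ when $\kappa_1$ is small.

On $\partial D$, either $z=0$ or $d=s/L$. In the second case $z\le M(s)e^{b\mu(s)}\le e^{C\mu(s)}$, with $C$ independent of $L$. Fix $L$ so that $a_1L^\gamma\ge C$, and put $c_1=c_2/(2L)$. By \eqref{scal}, such boundary points $x$ satisfy
\[
\ell(\pi(x),\xi)<c_1\rho(s)+Cs\le c_2\rho(s/L)
\]
for small $s$. Hence $u\ge e^{a_1\mu(s/L)}\ge z$ at these points, by \eqref{As}. The maximum principle gives $u(x_0)\ge z(x_0)=\kappa_1(1-e^{-b})M(s)$.
\end{proof}

\subsection{Part 3.}
Under the Dini condition there is an upper estimate of the same form.

\begin{proposition}\label{up}
Assume \eqref{dini}. There is $C_1\ge1$ with the following property. Let $F\subset\bd$ be closed and let $w$ be a subsolution that vanishes continuously on $\bd\setminus F$. Then, for small $s$,
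\[
w(x)\le e^{C_1\mu(s)}d(x)\quad\text{whenever }x\in\Om,\ \dist(x,F)\ge C_1\rho(s).
\]
\end{proposition}

\begin{proof}
Extended by zero, $w$ is continuous and subharmonic in $\R^N\setminus F$. For large integers $j$ define $t_j$ by $C_*\mu(t_j)=j-1$. By \eqref{ko}, the set $\{w>e^{j-1}\}$ lies in the layer $\{x\in\Om:d<t_j\}$. This layer fills at most a fraction $C/L$ of any ball of radius $Lt_j$, $L\ge1$. Fix $L$ so that $e^{-1}+eC/L<1$. Suppose that $w(x)\ge e^j$ and that the closure of $B(x,Lt_j)$ misses $F$. By the mean value inequality, this ball contains a point where $w>e^{j+1}$.

If $w(x)\ge e^k$ and $\dist(x,F)>L\sum_{j\ge k}t_j$, iteration shows that $w$ is unbounded on a compact subset of $\R^N\setminus F$, which is impossible. Take $k=\lceil C_*\mu(s)\rceil+2$. Then
\[
\sum_{j\ge k}t_j\le C_*\int_{\mu(s)}^\infty\mu^{-1}(y)\,dy=C_*\int_0^s\big(\mu(t)-\mu(s)\big)\,dt\le C_*\rho(s).
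\]
So $w\le e^k$ in $B(x,2s)$ if $\dist(x,F)>LC_*\rho(s)+2s$. Since $w$ is subharmonic and vanishes outside $\Om$, an exterior ball barrier gives $w(x)\le Ce^kd(x)/s$. Finally $s\le\rho(s)$ and $1/s\le e^{\mu(s)}$ for small $s$.
\end{proof}

\noindent\emph{Completion of the proof of Theorem \ref{T1}.}
The trace exists by Lemma \ref{dich}. If \eqref{dini} fails and $\xi$ is a singular point of a solution $u$, then \eqref{low2} gives $u\ge cM(d)$ near the whole component of $\bd$ that contains $\xi$. Hence the singular set is a union of components.

Conversely, suppose that \eqref{dini} holds or that $S$ is a union of components. We show that $u_{S,\nu}$ has trace $(S,\nu)$. Its singular set contains $S$. Let $\xi\notin S$ and let $O\Subset\bd\setminus S$ be an open neighborhood of $\xi$. In the second case take for $O$ the component containing $\xi$. For large $n$,
\[
u_{\nu|_O}\le u_{\lambda_n}\le u_{\nu|_O}+w_n,
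\]
where $w_n$ is the moderate solution with data $\lambda_n|_{\bd\setminus O}$. It vanishes on $O$, and near $\xi$ it is bounded by a multiple of $d$ that does not depend on $n$. In the first case this is Proposition \ref{up}. In the second it follows from \eqref{ko} and the maximum principle in a collar of $O$. By \eqref{mod}, $u_{S,\nu}$ satisfies (R) at $\xi$ with the measure $\nu$. \qed

\section{Proof of Theorem \ref{T2}}

The heart of the matter is the next statement.

\begin{proposition}\label{key}
Assume \eqref{dini} and let $S\subset\bd$ be closed and non-empty. There is a constant $C$ such that every subsolution $w$ vanishing continuously on $\bd\setminus S$ satisfies $w\le Cu_S$ in $\Om$.
\end{proposition}

Until it is proved we assume \eqref{dini}, keep $S$ fixed and allow constants to depend on $S$. If $\xi\in S$, then $u_S\ge u_{\delta_\xi}$ and $hu_{\delta_\xi}^{q-1}$ is bounded. So Hopf's lemma gives
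\begin{equation}\label{hopf}
u_S\ge cd\quad\text{in }\Om .
\end{equation}

\subsection{Comparison with a nearby singular set.}

\begin{lemma}\label{cover}
There are $\theta\in(0,1)$ and $C$ such that the following holds for small $\ep>0$. Let $F\subset\bd$ be closed and suppose that
\begin{equation}\label{net}
\zeta\in\bd,\quad\dist(\zeta,S)\le2\ep\quad\Longrightarrow\quad\dist(\zeta,F)\le\theta\ep .
\end{equation}
Then every subsolution $w$ vanishing continuously on $\bd\setminus S$ satisfies $w\le Cu_F$ in $\Om_\ep$.
\end{lemma}

\begin{proof}
Fix $L\ge1$ with $a_1L^\gamma\ge C_1$, and put $\theta=\min\{1/2,\,c_1/(4C_1L)\}$. Define $s_1$ by $C_1\rho(s_1)=\ep$ and let $s=s_1/L$. By \eqref{scal},
\[
a_1\mu(s)\ge C_1\mu(s_1),\qquad c_1\rho(s)\ge4\theta\ep,\qquad s\le\ep .
\]
Let $E=\{x\in\Om:\ d(x)\le s,\ \dist(x,S)\le\ep\}$ and $x\in\Om\cap\partial E$. By \eqref{net} there is $\xi\in F$ with $\ell(\pi(x),\xi)\le2\theta\ep<c_1\rho(s)$. Since $u_F\ge u_{\xi,\infty}$, Proposition \ref{low} applies to $u_F$ at $x$.

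If $d(x)=s$, then $w(x)\le CM(s)\le Cu_F(x)$ by \eqref{ko} and \eqref{low2}. If $\dist(x,S)=\ep$, then $w(x)\le e^{C_1\mu(s_1)}d(x)\le u_F(x)$ by Proposition \ref{up} and \eqref{low1}. On the rest of the boundary of $\Om\setminus E$, $w$ vanishes. The maximum principle gives $w\le Cu_F$ in $\Om\setminus E\supset\Om_\ep$.
\end{proof}

\subsection{An integral inequality.}
The next lemma compares positive solutions of two equations whose principal parts differ slightly.

\begin{lemma}\label{int}
Let $D\subset\R^N$ be open and $0<\tau\le1/4$. Let $A$ be a measurable symmetric matrix field on $D$ whose operator norm distance from $I$ is at most $\tau/10$. Let $z,v\in C^1(D)$ be positive weak solutions of
\[
\Delta z=V_1z,\qquad\dv(A\nabla v)=V_2v,
\]
where $V_1,V_2\ge0$ are locally bounded. Put $\Phi=(z/v^{1-\tau})^{10/\tau}$. Then, for every Lipschitz function $\chi$ with compact support in $D$,
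\begin{equation}\label{intin}
\int|\nabla(\chi\Phi^{1/2})|^2\le\frac C\tau\int\chi^2\Phi\,(V_2-V_1)_++C\int\Phi|\nabla\chi|^2,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $E=A-I$, $p=\nabla\ln v$ and $g=\tau^{-1}\nabla\ln(z/v^{1-\tau})$. Then $\nabla\ln z=(1-\tau)p+\tau g$ and $\nabla\Phi=10\Phi g$. The two equations read
\[
\Delta\ln z+|\nabla\ln z|^2=V_1,\qquad\dv(Ap)+Ap\cdot p=V_2 .
\]
Subtracting $1-\tau$ times the second from the first, we get $\dv Y+Q=V_1-(1-\tau)V_2$, where
\begin{align*}
Y&=\tau g-(1-\tau)Ep,\\
Q&=-\tau(1-\tau)|p|^2+2\tau(1-\tau)\,p\cdot g+\tau^2|g|^2-(1-\tau)Ep\cdot p .
\end{align*}
Testing with $\chi^2\Phi$ gives
\[
\int\chi^2\Phi\,(10Y\cdot g-Q)=\int\chi^2\Phi\big((1-\tau)V_2-V_1\big)-2\int\chi\Phi\,Y\cdot\nabla\chi .
\]
Since $|E|\le\tau/10$ and $\tau\le1/4$,
\[
\tau^{-1}(10Y\cdot g-Q)\ge\tfrac{39}4|g|^2-3|p||g|+\tfrac12|p|^2\ge\tfrac34|g|^2+\tfrac14|p|^2 .
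\]
Also $|Y|\le\tau(|g|+|p|)$, so
\[
2\tau^{-1}|\chi\,Y\cdot\nabla\chi|\le\tfrac18\chi^2(|g|^2+|p|^2)+16|\nabla\chi|^2 .
\]
Therefore
\[
\tfrac12\int\chi^2\Phi|g|^2\le\tau^{-1}\int\chi^2\Phi\,(V_2-V_1)_++16\int\Phi|\nabla\chi|^2 .
\]
As $|\nabla\Phi^{1/2}|^2=25\Phi|g|^2$, this proves \eqref{intin}.
\end{proof}

\subsection{Displacement of the singular set.}
Extend $d$ to the signed distance, which is of class $C^2$ near $\bd$. Given $\xi_0\in\bd$, use orthonormal coordinates centered at $\xi_0$ with $e_N=\nn(\xi_0)$, and put $\Psi(x)=(x',d(x))$. There is $r_1>0$, independent of $\xi_0$, such that $\Psi$ is a $C^2$ diffeomorphism of $B(\xi_0,r_1)$ that changes distances by a factor of at most $2$. The $C^2$ bounds for $\Psi$ and $\Psi^{-1}$ are uniform in $\xi_0$.

Let $\Lambda\ge1$ be a constant, to be fixed below, and let $r_0=\min\{r_1/100,1/\Lambda\}$. For $y\in\R^{N-1}$ with $|y|\le6$ and for small $\ep>0$, put $\beta=1-\Lambda\ep$ and define $\phi$ on $B(\xi_0,4r_0)$ by
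\[
\Psi(\phi(x))=\beta\,\Psi(x)+\ep(y,0).
\]
Then $d(\phi(x))=\beta d(x)$. Since $\Lambda r_0\le1$, we also have $|\phi(x)-x|\le28\ep$. Hence
\[
D\phi(x)=\beta\,D\Psi(\phi(x))^{-1}D\Psi(x)=\beta\,(I+O(\ep)),
\]
where the constant in $O(\ep)$ \emph{does not depend on} $\Lambda$.

Put $v=u_S\circ\phi$ in $D=\Om\cap B(\xi_0,4r_0)$. Changing variables and dividing by $\beta^{N-2}$, we find that $v$ is a weak solution of
\begin{equation}\label{veq}
\dv(A\nabla v)=\tilde h\,v^q,\qquad|A-I|\le C_2\ep,\qquad0<\tilde h\le2c_0\bar h(\beta d),
\end{equation}
for small $\ep$, with $C_2\ge1$ independent of $\Lambda$. We now fix
\begin{equation}\label{Lam}
\Lambda=\max\Big\{1,\frac{10C_2(C_*+1)(q-1)}{\gamma}\Big\},\qquad\tau=10C_2\ep,\qquad K=\frac{10}\tau .
\end{equation}
The displaced singular set is
\[
S(\xi_0,y,\ep)=\{\zeta\in\bd:\ |\zeta-\xi_0|\le3r_0/2,\ \phi(\zeta)\in S\}.
\]

\begin{lemma}\label{stab}
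There is a constant $C$ such that every locally uniform limit of $u_{S(\xi_0,y,\ep_n)}$, with $\ep_n\to0$, is at most $Cu_S$ in $\Om$.
\end{lemma}

\begin{proof}
Write $S'=S(\xi_0,y,\ep)$. We may suppose that $S'\ne\emptyset$. Let $z$ be a moderate solution whose data is a finite positive combination of Dirac masses at points $\zeta_i\in S'$. The constants $C$ below are independent of $z$ and $\ep$.

Apply Proposition \ref{up} with a fixed $s$ such that $C_1\rho(s)\le r_0/2$. Together with \eqref{hopf} it gives
\begin{equation}\label{out}
z\le Cd\le Cu_S\quad\text{in }\Om\setminus B(\xi_0,2r_0).
\end{equation}
We use Lemma \ref{int} with $V_1=hz^{q-1}$, $V_2=\tilde hv^{q-1}$ and $\Phi=(z/v^{1-\tau})^K$.

First consider a point where $V_1<V_2$, and write $m=\mu(\beta d)$. By \eqref{scal}, $\mu(d)\le\beta^\gamma m\le(1-\gamma\Lambda\ep)m$. Hence
\[
(z/v)^{q-1}<\tilde h/h\le Ce^{\mu(d)-m}\le Ce^{-\gamma\Lambda\ep m}.
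\]
By \eqref{ko}, $v^\tau\le e^{C_*\tau m}$. The choice \eqref{Lam} therefore gives $z/v^{1-\tau}\le Ce^{-\tau m}$, that is, $\Phi\le C^Ke^{-10m}$. Again by \eqref{ko}, $V_2\le C\sigma(\beta d)^{-2}\le Ce^{m}$. Thus
\begin{equation}\label{zero}
\Phi\,(V_2-V_1)_+\le C^K\quad\text{in }D.
\end{equation}

Next we examine $\Phi$ near $\bd$. By \eqref{PG}, $z$ is at most a multiple of $d\sum_i|x-\zeta_i|^{-N}$. By \eqref{hopf}, $v\ge cd$. Since $\phi(\zeta_i)\in S$, Lemma \ref{start} gives $v\ge c\,d\exp\big(a\mu(C|x-\zeta_i|)\big)$ near $\zeta_i$. It follows that $z/v^{1-\tau}\le C'd^\tau$, and so
\begin{equation}\label{bdry}
\Phi\le C''d^{10}\quad\text{in }D,
\end{equation}
where $C'$ and $C''$ may depend on $z$ and $\ep$.

Take $\chi=\chi_0\min\{1,(d/t-1)_+\}$, where $\chi_0$ is a fixed cut-off function equal to $1$ on $B(\xi_0,2r_0)$ and supported in $B(\xi_0,3r_0)$. Where $\nabla\chi_0\ne0$ we have $\Phi\le C^K$, by \eqref{out} and $v\ge cd$. By \eqref{bdry}, the gradient of the second factor contributes $o(1)$ to \eqref{intin} as $t\to0$. Now \eqref{intin}, \eqref{zero} and Poincar\'e's inequality give
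\[
\int_{\Om\cap B(\xi_0,2r_0)}\Phi\le C^K(1+\tau^{-1})\le(2C)^K .
\]
The function $u_{S'}$ is an increasing limit of such solutions $z$. Hence
\begin{equation}\label{LK}
\big\|u_{S'}/v^{1-\tau}\big\|_{L^K(\Om\cap B(\xi_0,2r_0))}\le C .
\end{equation}
As $\ep\to0$, $K\to\infty$ and $v^{1-\tau}\to u_S$ locally uniformly in $D$. So \eqref{LK} bounds every limit of $u_{S'}$ by $Cu_S$ in $\Om\cap B(\xi_0,2r_0)$. In the rest of $\Om$ the bound follows from \eqref{out}.
\end{proof}

\subsection{Proof of Proposition \ref{key}.}
Cover $\bd$ by finitely many balls $B(\eta_j,r_0)$ with $\eta_j\in\bd$. Choose a finite $(\theta/4)$-net $\{y_i\}$ in the ball $\{|y|\le6\}$ of $\R^{N-1}$. Neither family depends on $\ep$. Put
\[
F_\ep=\bigcup_{i,j}S(\eta_j,y_i,\ep).
\]
We check \eqref{net}. Let $\zeta\in\bd$ and $\xi\in S$ satisfy $|\zeta-\xi|\le2\ep$. Choose $j$ with $\zeta\in B(\eta_j,r_0)$ and use the chart $\Psi$ at $\eta_j$. Then $\Psi(\xi)-\beta\Psi(\zeta)=\ep(y^*,0)$ with $|y^*|\le4+2\Lambda r_0\le6$. Choose $y_i$ with $|y_i-y^*|\le\theta/4$, and define $\zeta'\in\bd$ by $\beta\Psi(\zeta')+\ep(y_i,0)=\Psi(\xi)$. For small $\ep$,
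\[
|\zeta'-\zeta|\le2\ep|y_i-y^*|/\beta\le\theta\ep,\qquad\zeta'\in S(\eta_j,y_i,\ep).
\]
Thus Lemma \ref{cover} applies, and
\[
w\le Cu_{F_\ep}\le C\sum_{i,j}u_{S(\eta_j,y_i,\ep)}\quad\text{in }\Om_\ep .
\]
By \eqref{ko} and interior estimates, all the terms of this finite sum converge locally uniformly along some sequence $\ep_n\to0$. Lemma \ref{stab} gives $w\le Cu_S$. \qed

\subsection{Proof of Theorem \ref{T2}.}
We no longer assume \eqref{dini}. Let $u$ have trace $(S,\nu)$ and put $\underline u=u_{S,\nu}$. By Lemma \ref{min}, $u\ge\underline u$. By the proof of Theorem \ref{T1}, $\underline u$ has the same trace. So $u-\underline u$ is a subsolution, and by (R) it vanishes continuously on $\bd\setminus S$. If $S=\emptyset$, it is zero. Otherwise we claim that
\begin{equation}\label{comp}
u-\underline u\le C\underline u\quad\text{in }\Om .
\end{equation}
Under \eqref{dini} this follows from Proposition \ref{key}, since $u_S\le\underline u$. If \eqref{dini} fails, $S$ is a union of components, and $u\le CM(d)\le C\underline u$ in a collar of $S$ by \eqref{ko} and \eqref{low2}. Then \eqref{comp} follows from the maximum principle.

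With $C$ as in \eqref{comp}, put
\[
\kappa=\frac1{2C},\qquad w=\underline u-\kappa(u-\underline u)\ge\tfrac12\underline u .
\]
Since $\underline u=(w+\kappa u)/(1+\kappa)$, convexity gives
\[
\Delta w=h\big((1+\kappa)\underline u^q-\kappa u^q\big)\le hw^q .
\]
So $w$ is a supersolution. It satisfies (a) of Lemma \ref{min} because $u-\underline u$ vanishes on $\bd\setminus S$, and it satisfies (b) because $w\ge\underline u/2$. Hence $w\ge\underline u$, which means $u\le\underline u$. We conclude that $u=u_{S,\nu}=\lim u_{\lambda_n}$.

If $u_1\le u_2$, the traces are ordered by their definition. Conversely, suppose that $S_1\subset S_2$ and $\nu_1\le\nu_2$ on $\bd\setminus S_2$. Every $\lambda\in\mathcal M(S_1,\nu_1)$ is a weak limit of measures in $\mathcal M(S_2,\nu_2)$. By Lemma \ref{min} and weak continuity, $u_\lambda\le u_2$. Hence $u_1=u_{S_1,\nu_1}\le u_2$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{C1}.}
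A solution vanishing on $\bd\setminus\{\xi\}$ has trace $(\emptyset,k\delta_\xi)$ or $(\{\xi\},0)$, and $u_{\{\xi\}}=u_{\xi,\infty}$. A large solution has singular set $\bd$, and $u_{\bd}$ is large by \eqref{low2}. The assertions now follow from Theorems \ref{T1} and \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}

In this section $P(x)=c_Nx_N|x|^{-N}$, $G$ is the Green operator of $\R^N_+$, and $B_r^+=B(0,r)\cap\R^N_+$. Constants may depend on $w$. Put $f_0=(1+|x|)^{-(N-1)q}$. We have $G(x,y)\le Cx_N|x-y|^{1-N}$ and $(N-1)q>1$. Hence $Gf_0/x_N$ is bounded and tends to zero at infinity. Since $hP^q\le Cf_0$, the solutions $u_{0,k}$ exist for $k<\infty$ and satisfy
\begin{equation}\label{modh}
0\le kP-u_{0,k}\le Ck^qx_N .
\end{equation}

By the maximum principle, $w\le CP$ for $|x|\ge1$. Extended by zero, $w$ is a subsolution in $\R^N\setminus\{0\}$, with $h$ extended evenly. Repeat the proof of Lemma \ref{KO} with $s=|x'|$ in place of $d$. At points with $x_N\le2\sigma(s)$, use in addition the boundary Harnack inequality at the scale $\sigma(s)$. For small $s=|x'|>0$ this gives
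\begin{gather}
w(x)\le CM(s)\min\{1,x_N/\sigma(s)\},\label{koh}\\
w(y',x_N)\ge c\,w(x)\quad\text{if }|y'-x'|\le\sigma(s).\label{harh}
\end{gather}

\subsection{The two alternatives.}
Let $\alpha=(1+\Gamma)(N-1)$. Suppose first that $|x'|^\alpha w$ is bounded in $B_1^+$. Then $hw^q\le Cf_0$. The function $w+G[hw^q]$ is non-negative and harmonic, vanishes on $\partial\R^N_+\setminus\{0\}$, and is $o(x_N)$ along the axis at infinity. So it equals $kP$ for some $k<\infty$, and $w=u_{0,k}$.

Otherwise there are points $(x_n',t_n)\to0$ with $|x_n'|^\alpha w(x_n',t_n)\to\infty$. Fix $k>0$ and let $\sigma_n=\sigma(|x_n'|)$, so that $\sigma_n^{1-N}\le C|x_n'|^{-\alpha}$. By \eqref{harh}, for large $n$ the function $w(\cdot,t_n)$ dominates a continuous $f_n\ge0$ supported in $\{|y'-x_n'|\le\sigma_n\}$, with integral $k$ and $f_n\le Ck\sigma_n^{1-N}$.

Let $p_n$ be the Poisson integral of $f_n$ in $\{x_N>t_n\}$. Then $p_n\le Ck|x'|^{-\alpha}$ for $|x|\le1$ and $p_n\le Ck|x|^{1-N}$ for $|x|\ge1$. Hence $hp_n^q\le C_kf_0$, and $(p_n-C_kGf_0)_+$ is a subsolution lying below $w$. In the limit $w\ge kP-C_kGf_0$, and the maximum principle gives $w\ge u_{0,k}$. Thus $u:=u_{0,\infty}\le w$, and in particular $u$ is a solution in $\R^N_+$. It remains to prove that $w\le u$.

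\subsection{A lower estimate of $u$.}
Since $h(x)\le c_0\bar h(|x|)$, the proof of Lemma \ref{start} applies, with $x_N(2-x_N)$ in place of $G1$. It gives $a>0$ such that
\begin{equation}\label{starth}
u\ge e^{a\mu(r)}x_N\quad\text{in }B_r^+,\text{ for small }r .
\end{equation}
Let $s$ be small, $\sigma=\sigma(s)$, $b=\gamma/(q-1)$, $L>1$ and $0\le t\le s/L$. In the region $\{s/L<|x'|<s+\sigma,\ t<x_N<t+2\pi\sigma/b\}$ consider
\[
z=\kappa_1M(s)\big(e^{b(s-|x'|)/\sigma}-e^{-b}\big)\sin\frac{b(x_N-t)}{2\sigma}.
\]
For fixed $L$ and small $s$ we have $\Delta z\ge b^2z/(4\sigma^2)$. As in \eqref{hz}, $hz^{q-1}\le C\kappa_1^{q-1}\sigma^{-2}$. So $z$ is a subsolution if $\kappa_1$ is small.

The function $z$ vanishes on the boundary of the region, except where $|x'|=s/L$. There $|x|<3s/L$ and $z\le e^{C\mu(s)}x_N$, with $C$ independent of $L$. Fix $L$ so that $a(L/3)^\gamma\ge C$. By \eqref{starth} and the maximum principle, $u\ge z$. Taking $t=\max\{0,x_N-\pi\sigma/b\}$, we obtain
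\begin{equation}\label{lowh}
u(x)\ge cM(s)\min\{1,x_N/\sigma(s)\}\quad\text{if }s=|x'|\text{ is small and }x_N\le s/L .
\end{equation}

\subsection{Completion of the proof.}
Fix a small $r>0$ and let $\mathcal K=\{x\in B_r^+:\ x_N>|x'|/L\}$. By \eqref{koh} and \eqref{lowh}, $w\le Cu$ in $B_r^+\setminus\mathcal K$.

In $\mathcal K$ we use the translates $w_\ep(x)=w(x+\ep e_N)$. Each of them is bounded and satisfies $\Delta w_\ep\ge c_0^{-2}hw_\ep^q$. On the lateral boundary of $\mathcal K$, $w_\ep\le CM(|x'|)\le Cu$, again by \eqref{koh} and \eqref{lowh}. On the spherical part, $w_\ep\le C$ and $u\ge c$. These constants do not depend on $\ep$. At the vertex $u$ tends to infinity within $\mathcal K$, by \eqref{starth}. If $C^{q-1}\ge c_0^2$, then $Cu$ is a supersolution of $\Delta v=c_0^{-2}hv^q$. Hence $w_\ep\le Cu$ in $\mathcal K$. Letting $\ep\to0$, we get $w\le Cu$ in $B_r^+$, and then in $\R^N_+$ by the maximum principle.

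As in the proof of Theorem \ref{T2}, $\tilde w=u-(w-u)/(2C)$ is a supersolution with $\tilde w\ge u/2$. By \eqref{modh}, $\tilde w\ge kP-C_kx_N$ for every $k$. So $(u_{0,k}-\tilde w)_+$ vanishes on the whole boundary and at infinity, and $\tilde w\ge u_{0,k}$. Letting $k\to\infty$ gives $\tilde w\ge u$, that is, $w\le u$. \qed

\begin{thebibliography}{99}
\bibitem{AM} Ancona A. and Marcus M., \emph{Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations,} J. Math. Pures Appl., v. 104 (2015); arXiv:1309.2810.
\bibitem{CR} C\^irstea F. C. and R\u adulescu V., \emph{Nonlinear problems with boundary blow-up: a Karamata regular variation theory approach,} Asymptot. Anal., v. 46 (2006); arXiv:math/0506122.
\bibitem{Do} Domar Y., \emph{On the existence of a largest subharmonic minorant of a given function,} Ark. Mat., v. 3 (1957), 429--440.
\bibitem{Dy} Dynkin E. B., \emph{Superdiffusions and positive solutions of nonlinear partial differential equations,} Univ. Lecture Series 34, Amer. Math. Soc., 2004.
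\bibitem{GT} Gilbarg D. and Trudinger N. S., \emph{Elliptic partial differential equations of second order,} Springer, 2001.
\bibitem{GV} Gmira A. and V\'eron L., \emph{Boundary singularities of solutions of some nonlinear elliptic equations,} Duke Math. J., v. 64 (1991), 271--324.
\bibitem{Ke} Keller J. B., \emph{On solutions of $\Delta u=f(u)$,} Comm. Pure Appl. Math., v. 10 (1957), 503--510.
\bibitem{LG} Le Gall J.-F., \emph{A probabilistic Poisson representation for positive solutions of $\Delta u=u^2$ in a planar domain,} Comm. Pure Appl. Math., v. 50 (1997), 69--103.
\bibitem{LMV} L\'opez-G\'omez J., Maire L. and V\'eron L., \emph{General uniqueness results for large solutions,} Z. Angew. Math. Phys., v. 71 (2020); arXiv:1912.10861.
\bibitem{M} Marcus M., \emph{Complete classification of the positive solutions of $-\Delta u+u^q=0$,} J. Anal. Math., v. 117 (2012), 187--220.
\bibitem{MS} Marcus M. and Shishkov A., \emph{Fading absorption in non-linear elliptic equations,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, v. 30 (2013), 315--336.
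\bibitem{MV1} Marcus M. and V\'eron L., \emph{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case,} Arch. Rat. Mech. Anal., v. 144 (1998), 201--231.
\bibitem{MV2} Marcus M. and V\'eron L., \emph{Boundary trace of positive solutions of nonlinear elliptic inequalities,} Ann. Sc. Norm. Sup. Pisa (5), v. 3 (2004), 481--533.
\bibitem{MV3} Marcus M. and V\'eron L., \emph{Nonlinear second order elliptic equations involving measures,} De Gruyter, 2014.
\bibitem{Ms} Mselati B., \emph{Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation,} Mem. Amer. Math. Soc., v. 168 (2004), no. 798.
\bibitem{Os} Osserman R., \emph{On the inequality $\Delta u\ge f(u)$,} Pacific J. Math., v. 7 (1957), 1641--1647.
\bibitem{Sh} Shishkov A., \emph{Large and very singular solutions to semilinear elliptic equations,} Calc. Var. P. D. E., v. 61 (2022); arXiv:2108.09089.
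\bibitem{SV} Shishkov A. and V\'eron L., \emph{Diffusion versus absorption in semilinear elliptic equations,} J. Math. Anal. Appl., v. 352 (2009), 206--217.
\end{thebibliography}
\end{document}
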